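\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newenvironment{stat}[1]{\par\bigskip\noindent{\bf #1}\ \em}{\par\bigskip}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\title{Arithmetically Gorenstein curves on general\\
complete intersection threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y$ be a smooth arithmetically Cohen--Macaulay (ACM) variety of dimension
at least $4$ whose Picard group is generated by the hyperplane class $H$.  We
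prove that every ACM bundle of rank two on a general hypersurface section of
$Y$ of large degree extends to $Y$.  The degree bound is explicit.  We also
prove that on a smooth complete intersection fourfold such a bundle splits as
soon as its second Chern class is a multiple of $H^2$.  Consequently, on a
general complete intersection threefold of type $(d_1,\dots,d_c,d)$ with $d$
large, every arithmetically Gorenstein curve is a complete intersection, except
for the types $(2,d)$ and $(2,2,d)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

This paper proves a Noether--Lefschetz theorem for arithmetically Gorenstein
(AG) subschemes of codimension $2$.  Griffiths and Harris \cite{GH} asked
whether every curve on a general hypersurface $X \subseteq \PP^4$ of degree at
least $6$ is the intersection of $X$ with a surface.  Voisin \cite{V} showed
that this is false.  It is true for AG curves, or equivalently, every ACM
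bundle of rank two on $X$ splits.  This is due to Chiantini and Madonna
\cite{CM} in degree $6$, and to Mohan Kumar, Rao and Ravindra \cite{MRR2} in
general; see also \cite{MRR1} and \cite{R}.  Biswas and Ravindra \cite{BR}
extended the splitting theorem to general complete intersections of
sufficiently high multidegree and of dimension at least $4$.  For threefolds
they obtained only partial results.

Here we treat threefolds, with no restriction on the bundle.  Fix any degrees
$d_1,\dots,d_c \ge 2$ and let $d$ exceed an explicit bound.  We show that a
general complete intersection threefold of type $(d_1,\dots,d_c,d)$ carries a
nonsplit ACM bundle of rank two if and only if its type is $(2,d)$ or $(2,2,d)$.
Only one of the degrees has to be large, but it has to be large in terms of the
others.  We do not settle the case of threefolds whose degrees are all of
comparable size.

The proof has two parts.  The first is an extension theorem $(3.4)$, which holds
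for divisors on any smooth ACM variety $Y$ of dimension at least $4$ whose Picard
group is generated by the hyperplane class.  The second is a splitting criterion
on fourfolds $(4.1)$.  This also removes the hypothesis of high multidegree from
the theorem of Biswas and Ravindra in dimension $4$.

Section~\ref{sec1} collects basic facts about ACM bundles of rank two.
Section~\ref{sec2} recalls the Eisenbud operators and relates them to
deformations.  The extension theorem is proved in Section~\ref{sec3}, and
Section~\ref{sec4} deals with complete intersections.  We work over $\CC$, and
``general'' refers to a dense Zariski open subset of the parameter space.

\section{ACM bundles of rank two}
\label{sec1}

In this section $X \subseteq \PP^N$ is a smooth ACM variety of dimension
$n \ge 3$ whose Picard group is generated by $\OO_X(1)$.  Its homogeneous
coordinate ring $R$ is then factorial and Gorenstein.  We write
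$\omega_X \cong \OO_X(k)$ and $H^i_*({\mathcal F}) = \bigoplus_m
H^i({\mathcal F}(m))$.

\head{Definition.} A vector bundle $E$ on $X$ is ACM if $H^i_*(E) = 0$ for
$0 < i < n$.  Equivalently, $M = H^0_*(E)$ is a maximal Cohen--Macaulay
$R$-module.  The bundle {\em splits} if it is a sum of line bundles.  It is
{\em normalized} if $H^0(E) \ne 0$ and $H^0(E(-1)) = 0$.

\bigskip
From now on $E$ is an ACM bundle of rank two, $M = H^0_*(E)$, and
$\Lambda^2 E \cong \OO_X(\alpha)$.  For $u \in M_a$ and $u' \in M_b$ we have
$u \wedge u' \in R_{a+b+\alpha}$.  This pairing identifies $\Hom_R(M,R)$ with
$M(-\alpha)$.

\begin{stat}{Proposition 1.1.}
{\rm a)} If the zero scheme $Z$ of a section $\sigma$ of $E$ is nonempty of
codimension $2$, then $Z$ is {\rm AG} and $\omega_Z \cong \OO_Z(k+\alpha)$.

{\rm b)} Every {\rm AG} subscheme of codimension $2$ of $X$ is the zero scheme of
a section of an {\rm ACM} bundle of rank two.

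{\rm c)} If $E$ is normalized and nonsplit, every nonzero section of $E$ is as in
{\rm a)}.  Hence a normalized $E$ splits if and only if
$c_2(E) \cdot H^{n-2} = 0$.
\end{stat}

\pf Parts a) and b) are the Serre correspondence \cite[\S 1]{H}, which applies
because $H^1_*(\OO_X) = H^2_*(\OO_X) = 0$.  The bundle and the subscheme are
related by an exact sequence
\begin{equation}
\label{serre}
0 \rightarrow \OO_X \stackrel{\sigma}{\longrightarrow} E
\stackrel{\sigma \wedge}{\longrightarrow} \II_Z(\alpha) \rightarrow 0.
\end{equation}
It gives $H^i_*(E) \cong H^i_*(\II_Z(\alpha))$ for $1 \le i \le n-2$, and
$H^{n-1}_*(E)$ is dual to $H^1_*(E)$ up to a shift.  So $E$ is ACM exactly when
$Z$ is.

In c), the section cannot vanish on a divisor, since every divisor is cut out by
a form and $H^0(E(-1)) = 0$.  If it vanished nowhere, $E$ would be an extension of
line bundles and would split.  Finally, a normalized split bundle is
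$\OO_X \oplus \OO_X(\alpha)$, which has $c_2 = 0$.

\begin{stat}{Lemma 1.2.}
The natural map $\Ext^i_R(M,M) \rightarrow H^i_*(\End\, E)$ is compatible with
products.  It is bijective for $i < n$ and injective for $i = n$.
\end{stat}

\pf The map is restriction to the punctured spectrum of $R$.  Since $M$ has depth
$n+1$, the $\Ext$ groups with supports in the vertex vanish in degrees $\le n$.

\bigskip
The next lemma is the main way in which the rank enters.  We have
$\End\, E = \OO_X \cdot \id \oplus\, \End_0 E$, where $\End_0 E$ is the bundle of
trace-free endomorphisms.  For $0 < i < n$ every class in $H^i_*(\End\, E)$ is
trace-free, because $H^i_*(\OO_X) = 0$.

\begin{stat}{Lemma 1.3.}
If $\xi \in H^i_*(\End_0 E)$ and $\chi \in H^2_*(\End_0 E)$, then
\[
\xi\chi + \chi\xi = \tr(\xi\chi) \cdot \id,
\]
where $\tr(\xi\chi) \in H^{i+2}_*(\OO_X)$.
\end{stat}

\pf Trace-free $2 \times 2$ matrices satisfy $ab + ba = \tr(ab) \cdot \id$.  This is
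an equality of two maps $\End_0 E \otimes \End_0 E \rightarrow \End\, E$.  Apply them
to the cup product of $\xi$ and $\chi$.  No sign appears, since $\chi$ has even
degree.

\begin{stat}{Lemma 1.4.}
{\rm a)} The normalized nonsplit {\rm ACM} bundles of rank two on $X$ are
$(2k+2n)$-regular.  Their Hilbert polynomials lie in a finite set depending only on
$n$, $k$ and $\deg X$.

{\rm b)} In an algebraic family of varieties $X$ as above, those that carry a
nonsplit {\rm ACM} bundle of rank two form a constructible set.
\end{stat}

\pf Let $Z$ be as in $(1.1c)$.  Its coordinate ring is Cohen--Macaulay of dimension
$n-1$ with $a$-invariant $k+\alpha$, so $k + \alpha \ge 1-n$.  By duality
$H^n(E(m)) = 0$ for $m > k - \alpha$, and therefore for $m \ge 2k+n$.  This gives
the regularity.  Over a linear Noether normalization of $R$, the module $M$ is free
of rank $2\deg X$, with a basis in degrees between $0$ and $2k+2n$.  This proves a).

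By a), these bundles are points of a relative Quot scheme of finite type.  The
conditions of being locally free of rank two, ACM, normalized, and of having
$c_2 \cdot H^{n-2} \ne 0$ are constructible.  So b) follows from $(1.1c)$ and
Chevalley's theorem.

\section{Eisenbud operators}
\label{sec2}

Let $R = A/(f_1,\dots,f_c)$, where $A$ is a standard graded ring and the $f_i$ form
a homogeneous regular sequence.  Let $(F_\bullet,\partial)$ be a graded free
resolution of a finitely generated graded $R$-module $M$.  Lift $\partial$ to maps
$\tilde\partial$ of free $A$-modules $\tilde F_\bullet$, and write
\begin{equation}
\label{operators}
\tilde\partial^{\,2} = \sum f_i \tau_i.
\end{equation}
The $\tau_i$ induce chain maps of $F_\bullet$.  Their classes
$\chi_i \in \Ext^2_R(M,M)$, of degree $-\deg f_i$, are the {\em Eisenbud operators}
of $M$.

\begin{stat}{Proposition 2.1} {\rm \cite{E}, \cite{G}, \cite{AS}.}
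{\rm a)} The $\chi_i$ are independent of the choices, and lie in the center of the
algebra $\Ext^*_R(M,M)$.

{\rm b)} If $A$ is a polynomial ring, then $\Ext^*_R(M,\CC)$ is a finitely generated
module over $\CC[\chi_1,\dots,\chi_c]$.  In particular, if all the $\chi_i$ are
nilpotent, then $M$ has finite projective dimension.
\end{stat}

For the rest of this section and for the next one we fix the following notation.
Let $Y \subseteq \PP^N$ be a smooth ACM variety of dimension $n+1 \ge 4$ and degree
$\delta$, whose Picard group is generated by $\OO_Y(1)$.  Let $A$ be its homogeneous
coordinate ring, and define the integer $\ell$ by
\[
\omega_Y \cong \OO_Y(\ell - n - 2).
\]
Thus $\ell \ge 0$ is the socle degree of an Artinian reduction of $A$.  Let
$X \subseteq Y$ be a smooth divisor defined by $f \in A_d$, and let $R = A/(f)$.  By
the Lefschetz theorem, Section~\ref{sec1} applies to $X$, with $k = d+\ell-n-2$.
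Let $E$ be an ACM bundle of rank two on $X$, let $M = H^0_*(E)$, and let
\[
\chi \in H^2((\End_0 E)(-d))
\]
be the Eisenbud operator of $M$ with respect to $f$.

When $Y$ is a projective space, $M$ has a resolution of period two, and $\chi$ is
the periodicity operator.  In general this remains true up to multiplication by
forms of degree $\ell$, a number that does not depend on $d$.  To see this we use a
classical property of the different; compare \cite[Ch.~6]{Y}.

\head{Definition.} We call $h \in A_\ell$ a {\em different} if, for every graded
maximal Cohen--Macaulay $A$-module $G$, multiplication by $h$ on $G$ factors through
a graded free $A$-module.

\begin{stat}{Lemma 2.2.}
For each point $y \in Y$ there is a different $h$ with $h(y) \ne 0$.
\end{stat}

\pf Choose a linear Noether normalization $P = \CC[x_0,\dots,x_{n+1}] \subseteq A$
such that $Y \rightarrow \PP^{n+1}$ is \'etale at $y$.  We have
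$\Hom_P(A,P) \cong A(\ell)$; let $\lambda$ be a generator.  Let $(e_i)$ and $(e_i')$
be homogeneous $P$-bases of $A$ that are dual for the perfect pairing $\lambda(ab)$,
and put $h = \sum e_i e_i' \in A_\ell$.

For $a \in A$ we have $\sum ae_i \otimes e_i' = \sum e_i \otimes ae_i'$ in
$A \otimes_P A$.  So the map $G \rightarrow A \otimes_P G$ sending $u$ to
$\sum e_i \otimes e_i'u$ is $A$-linear.  Its composition with the multiplication map
$A \otimes_P G \rightarrow G$ is $h$.  Since $G$ is free over $P$, the module
$A \otimes_P G$ is free over $A$, and so $h$ is a different.

The trace of $a$ over $P$ is $\sum \lambda(ae_ie_i') = \lambda(ha)$.  At a point
where the projection is \'etale, the trace generates $\Hom_P(A,P)$.  Hence
$h(y) \ne 0$.

\begin{stat}{Lemma 2.3.}
Let $h$ be a different.
\begin{itemize}
\item[{\rm a)}] $h \cdot \Ext^2_R(M,M) \subseteq \Hom_R(M,M) \cdot \chi$.
\item[{\rm b)}] If $\xi \in \Ext^1_R(M,M)$ and $\xi\chi = 0$, then $h\xi = 0$.
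\item[{\rm c)}] If $\varphi \in \Hom_R(M,M)$ is homogeneous and $\varphi\chi = 0$,
then $h\varphi$ is a sum of maps $v \mapsto (u' \wedge v)u$, where $u,u' \in M$ are
homogeneous and $\deg u + \deg u' + \alpha = \ell + \deg\varphi$.
\end{itemize}
\end{stat}

\pf Let $G$ be the kernel of $\tilde F_0 \rightarrow M$, which is a maximal
Cohen--Macaulay $A$-module.  Let $\Omega = G/f\tilde F_0$ be the kernel of
$F_0 \rightarrow M$.  Since $f\tilde F_0/fG \cong M(-d)$, there is an exact sequence
of $R$-modules
\[
0 \rightarrow M(-d) \rightarrow G/fG \rightarrow \Omega \rightarrow 0.
\]
By \eqref{operators}, its class in $\Ext^1_R(\Omega,M(-d)) = \Ext^2_R(M,M(-d))$ is
$\pm\chi$.  So for $i \ge 0$ we get, omitting shifts, an exact sequence
\[
\Ext^i_R(G/fG,M) \rightarrow \Ext^i_R(M,M) \stackrel{\chi}{\rightarrow}
\Ext^{i+2}_R(M,M) \rightarrow \Ext^{i+1}_R(G/fG,M).
\]
Multiplication by $h$ on $G/fG$ factors through a free $R$-module, so $h$ kills
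$\Ext^1_R(G/fG,M)$.  This gives a) and b).  In c), the map $\varphi$ factors through
$G/fG$, so $h\varphi$ factors through a free $R$-module.  It has the stated form
because every map $M \rightarrow R$ is $v \mapsto u' \wedge v$ for some $u'$.

\bigskip
For hypersurfaces in projective space, the next statement is the way in which
generality is used in \cite{MRR1} and \cite{MRR2}.

\begin{stat}{Proposition 2.4.}
If $f \in A_d$ is general, then $A_d \cdot \chi = 0$ for every {\rm ACM} bundle $E$
of rank two on $X$.
\end{stat}

\pf We may assume that $E$ is normalized and nonsplit.  By $(1.4a)$, all such
bundles, on all smooth divisors of degree $d$, occur in a finite union $Q$ of Quot
schemes of $Y$.  Let $T \subseteq Q \times A_d$ be the closed subscheme of pairs
$(E,f)$ with $fE = 0$.  Stratify $T$ by smooth subvarieties and apply generic
smoothness.  We find that for general $f$, the tangent map of $T \rightarrow A_d$ is
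surjective at every point over $f$.

So for each $g \in A_d$, the sheaf $E$ has a flat deformation $E_\epsilon$ over the
dual numbers that is killed by $f + \epsilon g$.  Since $H^1_*(E) = 0$, the module
$H^0_*(E_\epsilon)$ over $A[\epsilon]/(f+\epsilon g)$ is a flat deformation of $M$.
Hence the resolution $F_\bullet$ deforms with it.  Lifting the deformed differential
to $A[\epsilon]$, we get an equation
\[
(\tilde\partial + \epsilon\eta)^2 = (f + \epsilon g)(\tau + \epsilon\tau').
\]
Thus $\tilde\partial\eta + \eta\tilde\partial \equiv g\tau \pmod f$, which says that
$g\chi = 0$.

\section{Extension from a general divisor}
\label{sec3}

We will show that the condition $A_d \cdot \chi = 0$ forces $M$ to be the module of
syzygies of three forms whose degree is bounded independently of $d$.  The syzygies
of the same three forms on $Y$ then give the extension.  The first step generalizes
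the observation of \cite{MRR1} that on a hypersurface in projective space
$H^2_*(\End\, E)$ is a cyclic module.

\begin{stat}{Lemma 3.1.}
Let $h$ be a different.
\begin{itemize}
\item[{\rm a)}] $\varphi\chi = 0$ for every $\varphi \in H^0_*(\End_0 E)$.
\item[{\rm b)}] $h \cdot H^2_*(\End\, E) \subseteq R\chi$.
\item[{\rm c)}] If $d \ge 6$ and $A_d \cdot \chi = 0$, then
$h \cdot H^1((\End\, E)(1)) = 0$.
\end{itemize}
\end{stat}

\pf Since $\chi$ is central, $(1.3)$ gives $2\varphi\chi = \tr(\varphi\chi) \cdot \id$.
The trace lies in $H^2_*(\OO_X) = 0$.  This proves a), and b) follows from a) and
$(2.3a)$.

For c), suppose first that $n \ge 4$.  Then $H^3_*(\OO_X) = 0$, so the same argument
gives $\xi\chi = 0$ for all $\xi \in H^1_*(\End\, E)$.  By $(1.2)$ and $(2.3b)$ we get
$h\xi = 0$.  If $n = 3$, multiplication by $h$ on $H^1((\End\, E)(1))$ is dual to
\[
h : H^2((\End\, E)(k-1-\ell)) \rightarrow H^2((\End\, E)(k-1)).
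\]
By b), the image lies in $R_{d+k-1} \cdot \chi$.  This is zero, since
$k = d + \ell - 5 \ge 1$.

\begin{stat}{Proposition 3.2.}
Suppose that $d \ge 6$, that $E$ does not split, and that $A_d \cdot \chi = 0$.  Then
there are an integer $e \le 14\ell + 14$ and forms $p_1,p_2,p_3 \in R_e$ such that
$M$ is isomorphic, up to a shift, to the kernel of
\[
(p_1,p_2,p_3) : R^3 \rightarrow R(e).
\]
\end{stat}

\pf Normalize $E$, and fix a nonzero section $\sigma$ with zero scheme $Z$, as in
$(1.1c)$.  By \eqref{serre}, an element $u \in M$ lies in $R\sigma$ if and only if
$\sigma \wedge u = 0$.  Let $J \subseteq R$ be the ideal spanned by all products
$u \wedge u'$ with $u,u' \in M$.  If we apply $(2.3c)$ to $\varphi = g \cdot \id$ and
take traces, we see that for any form $g$ and any different $h$,
\begin{equation}
\label{wedge}
g\chi = 0 \quad \Longrightarrow \quad hg \in J.
\end{equation}
We will use this to find elements of small degree in $J$.  In the first two steps
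$h$ is a fixed different that is nonzero in $R$, and we put $t = \ell+2$.

\medskip
{\em Step 1.  We express $h\chi$ by means of endomorphisms of degree $t$.}  Choose
linear forms $x_0,\dots,x_{n+1}$ with no common zero on $Y$.  The ideal
$(x_0,\dots,x_{n+1})^d$ of the polynomial ring in these variables has a linear
resolution.  It pulls back to an exact complex of bundles
\[
\cdots \rightarrow \OO_X(-2)^{b_2} \rightarrow \OO_X(-1)^{b_1} \rightarrow
\OO_X^{b_0} \rightarrow \OO_X(d) \rightarrow 0.
\]
Let $K_1 \subseteq \OO_X^{b_0}$ and $K_2 \subseteq \OO_X(-1)^{b_1}$ be the kernels.
For any sheaf ${\mathcal F}$ on $X$ we have two connecting maps
\[
\Hom(K_2,{\mathcal F}) \rightarrow \Ext^1(K_1,{\mathcal F}) \rightarrow
\Ext^2(\OO_X(d),{\mathcal F}) = H^2({\mathcal F}(-d)).
\]
Their composition $\beta$ is functorial in ${\mathcal F}$.

Since $A_d \cdot \chi = 0$, the image of $\chi$ in $H^2(\End_0 E)^{b_0}$ is zero.  So
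$\chi$ comes from a class $\chi' \in \Ext^1(K_1,\End_0 E)$.  The image of $\chi'$ in
$H^1((\End_0 E)(1))^{b_1}$ is killed by $h$, by $(3.1c)$.  Hence
\[
h\chi = \beta(\psi) \quad \mbox{for some} \quad
\psi : K_2 \rightarrow (\End_0 E)(\ell).
\]
As $K_2$ is a quotient of $\OO_X(-2)^{b_2}$, the image of $\psi$ is generated by
trace-free endomorphisms $\varphi_1,\dots,\varphi_{b_2}$ of degree $t$.

\medskip
{\em Step 2.  One of the following holds.}
\begin{itemize}
\item[(i)] {\em $h^2 \in J$.}
\item[(ii)] {\em $\alpha \ge -t$, and there is a set of forms $q \in R$ of degrees
at most $4\ell+6$, without a common factor, such that $h^2q \in J$ for each $q$.}
\end{itemize}
Let ${\mathcal B} \subseteq E$ be the image of the map $\End\, E \rightarrow E$ sending
$\varphi$ to $\varphi\sigma$.  By \eqref{serre}, the kernel of this map is
${\mathcal H}om(\II_Z(\alpha),E) = E(-\alpha)$.  Since $H^2_*(E) = 0$, the map
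$H^2_*(\End\, E) \rightarrow H^2_*({\mathcal B})$ is injective.  Let
$\psi' : K_2 \rightarrow {\mathcal B}(\ell)$ be induced by $\psi$.  Suppose that for
some form $q$ the map $q\psi'$ factors through a sum of line bundles.  Then
$\beta(q\psi') = 0$, because $H^2_*(\OO_X) = 0$.  It follows that $qh\chi = 0$, and so
$h^2q \in J$ by \eqref{wedge}.

Consider the elements $v_0 = \sigma$ and $v_i = \varphi_i\sigma$ of
$H^0_*({\mathcal B})$.  If they all lie in $R\sigma$, then $\psi'$ factors through the
line bundle $\OO_X(\ell)\sigma$, and we get (i).

Otherwise $\sigma \wedge v_i \ne 0$ for some $i$, so $t + \alpha \ge 0$.  For this $i$
we have $h\varphi_i \ne 0$, while $\varphi_i\chi = 0$ by $(3.1a)$.  Since $M$ has no
elements of negative degree, $(2.3c)$ shows that $\alpha \le \ell + t$.  Therefore all
the products $v_i \wedge v_j$ have degree at most $2t + \alpha \le 4\ell + 6$.  Let $g$
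be their greatest common divisor in the factorial ring $R$, and put
$q_{ij} = (v_i \wedge v_j)/g$.  Because $M$ is torsion free of rank two, Cramer's rule
gives
\[
q_{ij}v_m = q_{mj}v_i + q_{im}v_j \quad \mbox{for all } m.
\]
If $q_{ij} \ne 0$, then $v_i$ and $v_j$ generate a subsheaf of ${\mathcal B}$ that is a
sum of two line bundles, and $q_{ij}\psi'$ factors through a twist of it.  The nonzero
$q_{ij}$ have no common factor, so we get (ii).

\medskip
{\em Step 3.  We have $\alpha \ge -2\ell-2$.}  Take a point $z \in Z$ and a different
$h$ with $h(z) \ne 0$.  In case (ii) there is nothing to prove.  In case (i) there is a
product $u \wedge u'$ of degree $2\ell$ that does not vanish at $z$.  Since
$\sigma(z) = 0$, neither $u$ nor $u'$ lies in $R\sigma$.  So $\sigma \wedge u$ and
$\sigma \wedge u'$ are nonzero, and both $u$ and $u'$ have degree at least $-\alpha$.
Hence $2\ell = \deg u + \deg u' + \alpha \ge -\alpha$.

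\medskip
{\em Step 4.  The three forms.}  Let $D$ be a prime divisor of $X$, and choose a
different $h$ that does not vanish identically on $D$.  By Step~2, some product
$u \wedge u'$ of degree at most $6\ell + 6$ does not vanish identically on $D$.  The
degrees of $u$ and $u'$ are at most $j = 6\ell + 6 - \alpha$.  So $E(j)$ is generated by
its global sections outside a set of codimension $2$.  The same is then true of three
general sections $u_1,u_2,u_3$ of $E(j)$, because the $2 \times 3$ matrices of rank less
than two have codimension $2$.  Put
\[
p_1 = u_2 \wedge u_3, \qquad p_2 = u_3 \wedge u_1, \qquad p_3 = u_1 \wedge u_2.
\]
Their degree is $e = 2j + \alpha = 12\ell + 12 - \alpha \le 14\ell + 14$.  The complex
\[
0 \rightarrow E(-j-\alpha) \stackrel{(u_i \wedge)}{\longrightarrow} \OO_X^3
\stackrel{(p_i)}{\longrightarrow} \OO_X(e)
\]
is exact wherever the $u_i$ generate.  Both $E$ and the kernel of $(p_i)$ are reflexive,
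so it is exact everywhere.  Now apply $H^0_*$.

\bigskip
The next lemma uses a local cohomology argument of a kind that goes back to Horrocks
\cite{Ho}.

\begin{stat}{Lemma 3.3.}
Let $p_1,p_2,p_3 \in A_e$ generate the ideal $I$, and suppose that the kernel $M$ of
$(p_i) : R^3 \rightarrow R(e)$ is a maximal Cohen--Macaulay $R$-module.  Suppose also
that the module $C = (I:f)/I$ is supported at finitely many points of $Y$.  Then the
kernel $L$ of $(p_i) : A^3 \rightarrow A(e)$ is a maximal Cohen--Macaulay $A$-module, and
$L/fL \cong M$.
\end{stat}

\pf Up to a shift we have $\Tor_1^A(A/I,R) = C$, so there is an exact sequence
\[
0 \rightarrow L/fL \rightarrow M \rightarrow C \rightarrow 0.
\]
It suffices to show that $C = 0$.  Suppose not, and localize at a minimal prime $\pp$ of
the support of $C$.  Its height $r$ in $A$ is at least $n+1 \ge 4$, so $M_\pp$ has depth
at least $3$.  Hence $H^1_\pp((L/fL)_\pp) \cong C_\pp$ and $H^2_\pp((L/fL)_\pp) = 0$.
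Since $L$ is reflexive, $H^1_\pp(L_\pp) = 0$, and we get an exact sequence
\[
0 \rightarrow C_\pp \rightarrow H^2_\pp(L_\pp) \stackrel{f}{\rightarrow}
H^2_\pp(L_\pp) \rightarrow 0.
\]
The module $H^2_\pp(L_\pp)$ is dual to $\Ext^{r-2}_A(L,A)_\pp$.  This $\Ext$ vanishes at
every prime of height less than $r$, because $L$ is reflexive and $A$ is Gorenstein.  So
$H^2_\pp(L_\pp)$ has finite length, and its surjective endomorphism $f$ is injective.
Thus $C_\pp = 0$, a contradiction.

\bigskip
We can now prove the extension theorem.

\begin{stat}{Theorem 3.4.}
Let $Y \subseteq \PP^N$ be a smooth {\rm ACM} variety of dimension $n+1 \ge 4$ and degree
$\delta$, whose Picard group is generated by $\OO_Y(1)$, and write
$\omega_Y \cong \OO_Y(\ell-n-2)$.  Let $X$ be a general member of $|\OO_Y(d)|$, where
\[
d \ge 3\delta \binom{14\ell + n + 15}{n+1}.
\]
Then every {\rm ACM} bundle of rank two on $X$ is the restriction of an {\rm ACM} bundle
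on $Y$.
\end{stat}

\pf Fix $e \le 14\ell+14$.  The ring $A$ is free of rank $\delta$ over a polynomial ring
in $n+2$ variables, so
\[
3\dim A_e \le 3\delta\binom{e+n+1}{n+1} \le d.
\]
Let $W \subseteq A_e^3 \times A_d$ be the set of $(p_1,p_2,p_3,f)$ such that the support
of $(I:f)/I$ in $Y$ is infinite, where $I = (p_1,p_2,p_3)$.  This set is constructible,
by generic flatness.  If $(p_1,p_2,p_3,f) \in W$, then $f$ vanishes on an associated
subvariety of $A/I$ of positive dimension.  For a given $I$ there are finitely many of
these, and each one imposes at least $d+1$ conditions on forms of degree $d$.  Hence
\[
\dim W \le 3\dim A_e + \dim A_d - (d+1) < \dim A_d.
\]
So a general $f$ does not lie in the image of $W$ for any $e \le 14\ell+14$.

Take such an $f$ for which $X$ is smooth and $(2.4)$ holds, and let $E$ be an ACM bundle
of rank two on $X$.  A split bundle certainly extends.  If $E$ does not split, then by
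$(3.2)$ a shift of $M$ is the module of syzygies of three forms of degree
$e \le 14\ell+14$.  Lift them to $A$ and apply $(3.3)$.  We get a graded maximal
Cohen--Macaulay $A$-module whose reduction modulo $f$ is $M$.  Since $Y$ is smooth, the
associated sheaf is an ACM bundle, and its restriction to $X$ is $E$.

\begin{stat}{Corollary 3.5.}
With $X$ and $Y$ as in $(3.4)$, every {\rm AG} subscheme $Z$ of codimension $2$ in $X$ is
the scheme-theoretic intersection of $X$ with an {\rm AG} subscheme of codimension $2$ in
$Y$.
\end{stat}

\pf By $(1.1b)$, $Z$ is the zero scheme of a section of an ACM bundle $E$ of rank two.
Extend $E$ to an ACM bundle $E'$ on $Y$.  Since $H^1(E'(-d)) = 0$, the section extends
too.  Its zero scheme $Z'$ satisfies $Z' \cap X = Z$, and it contains no divisor because
$X$ is ample.  So $Z'$ has codimension $2$, and it is AG by $(1.1a)$ applied to $Y$.

\head{Example 3.6.} The corollary needs $X$ to be general, and it needs some lower bound
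on $d$.  A line on a hypersurface $X \subseteq \PP^4$ of degree $d \ge 2$ is AG, and for
reasons of degree it is not the intersection of $X$ with a surface.  There are smooth
hypersurfaces of every degree that contain a line, and for $d \le 5$ all of them do.

\head{Example 3.7.} The hypothesis on the dimension is also needed.  A single point on a
surface $X \subseteq \PP^3$ of degree $d \ge 2$ is AG of codimension $2$, and is not the
intersection of $X$ with a curve.

\section{Complete intersections}
\label{sec4}

In order to apply $(3.4)$ to threefolds we must know the ACM bundles on fourfolds.  We
use the relation between obstruction classes and the Atiyah class that underlies the
semiregularity map \cite{BF}.

\begin{stat}{Theorem 4.1.}
Let $Y$ be any smooth complete intersection of dimension $4$, and let $E$ be an
{\rm ACM} bundle of rank two on $Y$.  If $c_2(E) \in H^4(Y,{\mathbb Q})$ is a multiple of
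$H^2$, then $E$ splits.
\end{stat}

\pf Write the coordinate ring of $Y$ as $A = S/(f_1,\dots,f_c)$, where $S$ is a polynomial
ring.  Let $\chi_1,\dots,\chi_c$ be the Eisenbud operators of the $A$-module
$M = H^0_*(E)$.  We will show that $\chi_i^2 = 0$ for each $i$.  Then $M$ has finite
projective dimension by $(2.1b)$, and being maximal Cohen--Macaulay, it is free.

By $(1.2)$ for $Y$, the group $\Ext^4_A(M,M)$ injects into $H^4_*(\End\, E)$.  There we
have $2\chi_i^2 = \tr(\chi_i^2) \cdot \id$, by $(1.3)$.  So it is enough to show that
$\tr(\chi_i^2) = 0$ in $H^4_*(\OO_Y)$.

Let $U$ be the punctured affine cone over $Y$, and let $E_U$ be the pullback of $E$.  The
cohomology of $U$ is the sum of the cohomology of all twists on $Y$.  The conormal sequence
\[
0 \rightarrow \bigoplus \OO_U\, df_i \rightarrow \Omega_S \otimes \OO_U \rightarrow
\Omega_U \rightarrow 0
\]
defines classes $\theta_i \in \Ext^1(\Omega_U,\OO_U)$.  Let
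$a \in \Ext^1(E_U,E_U \otimes \Omega_U)$ be the Atiyah class.  Up to sign, it is
represented by the matrices $d\partial$ obtained by differentiating the entries in a free
resolution of $M$ \cite{BF}.  Differentiating \eqref{operators} gives
\[
(d\tilde\partial)\,\tilde\partial + \tilde\partial\,(d\tilde\partial) \equiv
\sum \tau_i\, df_i \pmod{f_1,\dots,f_c}.
\]
So the connecting map of the conormal sequence sends $a$ to $\pm\sum \chi_i\, df_i$.  In
other words $\chi_i = \pm\theta_i \circ a$, and therefore
\[
\tr(\chi_i^2) = \pm(\theta_i \otimes \theta_i) \circ \tr(a \circ a), \qquad
\tr(a \circ a) \in H^2(U,\Omega_U \otimes \Omega_U).
\]
Since $a$ has odd degree, $\tr(a \circ a)$ is skew in the two factors $\Omega_U$.  Up to a
nonzero constant, it is thus the Chern character class
$\mathrm{ch}_2(E_U) \in H^2(U,\Omega_U^2)$, which is the pullback of $\mathrm{ch}_2(E)$.
By hypothesis $\mathrm{ch}_2(E)$ is a multiple of $H^2$, and $\OO_Y(1)$ becomes trivial on
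$U$.  Hence $\tr(a \circ a) = 0$, as required.

\bigskip
In what follows, all the degrees in the type of a complete intersection are at least $2$.
The next result is proved in \cite{BR} when the multidegree is sufficiently high.

\begin{stat}{Corollary 4.2.}
On a general complete intersection fourfold of any type other than $(2)$ and $(2,2)$, every
{\rm ACM} bundle of rank two splits.
\end{stat}

\pf For these types, the Noether--Lefschetz theorem \cite{D} says that outside a countable
union of proper subvarieties of the parameter space, every algebraic class in
$H^4(Y,{\mathbb Q})$ is a multiple of $H^2$.  By $(4.1)$, the fourfolds carrying a nonsplit
bundle lie in this countable union.  They form a constructible set by $(1.4b)$, so they are
not dense.

\begin{stat}{Theorem 4.3.}
Let $(d_1,\dots,d_c)$ be any type other than $(2)$ and $(2,2)$.  Put
$\ell = \sum (d_i-1)$, and let
\[
d \ge 3\, d_1 \cdots d_c \binom{14\ell+18}{4}.
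\]
Let $X \subseteq \PP^{c+4}$ be a general complete intersection threefold of type
$(d_1,\dots,d_c,d)$.  Then
\begin{itemize}
\item[{\rm a)}] every {\rm ACM} bundle of rank two on $X$ splits, and
\item[{\rm b)}] every {\rm AG} curve on $X$ is the complete intersection of $X$ with two
hypersurfaces.
\end{itemize}
\end{stat}

\pf Let $Y$ be a general fourfold of type $(d_1,\dots,d_c)$.  It has degree
$d_1 \cdots d_c$, its Picard group is generated by $\OO_Y(1)$, and
$\omega_Y \cong \OO_Y(\ell-5)$.  By $(3.4)$ with $n = 3$, every ACM bundle of rank two on a
general $X \in |\OO_Y(d)|$ comes from $Y$.  So it splits, by $(4.2)$.

The systems of equations that define a smooth threefold carrying a nonsplit bundle form a
constructible set, by $(1.4b)$.  We have just seen that this set is not dense in the fiber
over a general $Y$.  So it is not dense, which proves a).

By $(1.1b)$ and a), an AG curve on $X$ is the zero scheme of a section of
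$\OO_X(m) \oplus \OO_X(m')$ for some $m,m'$.  This proves b).

\head{Example 4.4.} The two excluded types are true exceptions, for every $d$.  A smooth
fourfold $Y$ of type $(2)$ or $(2,2)$ contains a plane.  The plane is AG and is not a
complete intersection in $Y$, so it gives a nonsplit ACM bundle of rank two on $Y$.  It cuts
a general $X \in |\OO_Y(d)|$ in a plane curve of degree $d$.  This curve is AG.  It is not a
complete intersection on $X$, because $X$ has degree $2d$ or $4d$.  In these two cases
$(3.4)$ and $(3.5)$ still apply: for $d$ large, all ACM bundles of rank two and all AG
curves on $X$ come from $Y$.

\head{Problem 4.5.} The bound in $(4.3)$ is far from sharp; for $c = 0$ the correct bound
is $d \ge 6$ \cite{MRR2}.  Does the conclusion of $(4.3)$ hold for every general complete
intersection threefold with ample canonical bundle, apart from the types $(2,d)$ and
$(2,2,d)$?

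\end{document}
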